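\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rad}{\mathsf{R}_n}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\poly}{poly}

\title{A short proof of the oracle inequality for a black-box learner\\
in the partial linear model}
\author{Claude}
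\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y=\beta_0T+\mu_0(X)+\varepsilon$ and $T=\pi_0(X)+u$, and fit both nuisance
functions over one black-box class with approximation errors $\alpha_\mu,\alpha_\pi$
and stochastic error $\delta$. \citet{gu} showed that the TAME estimator of
$\beta_0$ attains the optimal rate
\[
\frac1{\sqrt n}+\alpha_\mu\alpha_\pi+\delta^2 ,
\]
through an oracle-type inequality whose two cases are proved separately. We give a
short, self-contained proof of this inequality for the same estimator. Both cases
reduce to one deterministic lemma about the edited weights and one bilinear identity
for the error. A single empirical process bound, which we prove, handles the weights
and the initial least squares fits. The argument also removes three side conditions
of the original theorem.
\end{abstract}

\section{Introduction}

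The analysis of double machine learning (DML) \citep{dml} ends with the inner product
of two nuisance errors, which is bounded by the Cauchy--Schwarz inequality.
\citet{sade} and \citet{gu} found that suitably calibrated debiasing weights do
better, even when the learner has no known structure. The construction of \citet{gu},
Transductive Adversarial Moment-calibrated Editing (TAME), consists of two estimators
that look quite different and are analyzed one at a time. This leads us to ask:
\emph{is there one short argument that accounts for both?} This paper gives such an
argument.

\subsection{The canonical example and our message}

The data are $2n$ independent copies of $Z=(X,T,Y)$, where
\begin{equation}\label{eq:model}
\begin{alignedat}{2}
Y&=\beta_0T+\mu_0(X)+\varepsilon, &\qquad \E[\varepsilon\mid X,T]&=0,\\
T&=\pi_0(X)+u, &\qquad \E[u\mid X]&=0.
\end{alignedat}
\end{equation}
A class $\G$ approximates $\mu_0$ and $\pi_0$ within $\alpha_\mu$ and $\alpha_\pi$ in
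$L_2$, and has stochastic error $\delta$. The DML guarantee for $\beta_0$ is
$n^{-1/2}+(\alpha_\mu+\delta)(\alpha_\pi+\delta)$. The main theorem of
\citet[Theorem~2.1]{gu} shows that TAME avoids the mixed term
$(\alpha_\mu\vee\alpha_\pi)\delta$.

Our message is that the ordinary DML calculation proves this theorem once a single
step is changed. Both estimators have an error of the form
$\ip{\varepsilon+p}{u+q}/D$, as DML does. Only the bound on $\ip pq$ differs, and it
comes from a deterministic lemma that applies to both sets of weights.

\subsection{New contributions}

\paragraph{One argument for both cases.}
We write the two weight programs as one program and the two errors as one identity.
What remains for each case is to control a denominator and to evaluate the objective
at one vector.

\paragraph{Fewer ingredients.}
Three observations remove most of the supporting estimates.
\begin{itemize}
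\item[(a)] It suffices to treat confidence levels $t\le n\delta^2$. The whole proof
then runs at one confidence level, with one scale $A$ for all first-order errors.
\item[(b)] The class $\G$ enters only through one inequality with a quadratic offset.
It gives the least squares rates and the calibration of the oracle weights in both
cases. No separate uniform comparison of empirical and population norms is needed.
\item[(c)] The squared error of $\hat\pi$ enters the denominator of the second
estimator with a positive sign. With high probability the truncation there is
inactive however poor $\hat\pi$ is, so large errors need no special treatment.
\end{itemize}
The resulting statement is slightly stronger than the original; see
Remark~\ref{rem:compare}.

\subsection{Related works}

The estimator and the theorem are due to \citet{gu}, who builds on the adversarial
criterion of \citet{sade}. Section~5 of \citet{gu} is the only earlier proof we know,
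and Table~\ref{tab} compares it with ours. Matching lower bounds, which we do not
revisit, are given by \citet{gu} for one learner and by \citet{hu} for two.

We keep three ideas from \citet{sade} and \citet{gu}: comparing the fitted weights
with oracle weights, splitting the error of the easier nuisance at a near-best
approximant in $\G$, and conditioning to keep the noise centered. The oracle comparison
is an older device in the analysis of balancing weights; see \citet{hw}. The bilinear
expansion is the usual one for residual-on-residual regression \citep{robinson,dml}.
Quadratic offsets are studied by \citet{lrs}, and we prove our offset bound by the
weighted-process method of \citet{mn}. Our contribution is the reduction that makes
these tools suffice. The only results we quote are Hoeffding's inequality,
symmetrization, contraction, and Bousquet's form of Talagrand's inequality.

\begin{table}[ht]
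\centering\small
\begin{tabular}{l|l|l}
\hline\hline
Ingredient & \citet[Section 5]{gu} & This paper\\
\hline
Analysis of the weights & one for each case & Lemma~\ref{lem:edit}\\
Error decomposition & one for each case & identity \eqref{eq:goal}\\
Concentration & 13 displayed bounds and 2 lemmas & the 3 bounds of Lemma~\ref{lem:conc}\\
Least squares rates & imported from \citet{sade} & proved from Lemma~\ref{lem:conc}(c)\\
Special regimes & very small $\alpha_\mu,\alpha_\pi$; large $\alpha_\pi$ & none\\
\hline\hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

\noindent\textbf{Notations.}
The splits are $\D_1=\{Z_i\}_{i=1}^n$ and $\D_2=\{Z_i\}_{i=n+1}^{2n}$, with empirical
averages $\PP_n$ and $\PP_n'$. We write $\PP$ for integration against the law of $Z$,
and $\|f\|_2^2=\PP f^2$. On $\R^n$ let $\ip vw=n^{-1}\sum_iv_iw_i$ and
$\|v\|_n^2=\ip vv$. A function of $Z$, such as $T$, $u$ or $f(X)$, also stands for its
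vector of values on $\D_1$. The relation $x\lesssim y$ means $x\le\poly(c)\,y$, where
$c$ is the constant in the conditions below. As usual, we assume that the least squares
minimizers exist and are measurable, and that suprema over function classes may be
taken over countable subclasses.

\section{One-learner TAME for the partial linear model}

We state the assumptions in Section~\ref{sec:setup} and the estimator in
Section~\ref{sec:est}. Section~\ref{sec:why} explains the idea of the proof, and
Section~\ref{sec:thm} states the theorem.

\subsection{Setup}\label{sec:setup}

\begin{condition}[Model]\label{cond:model}
For some $c\ge1$, each of $|\beta_0|$, $\|\mu_0\|_\infty$, $\|\pi_0\|_\infty$,
$|\varepsilon|$ and $|u|$ is at most $c$, and $\sigma^2:=\E[u^2]\ge1/c$.
\end{condition}

For a class $\F$, let $\partial\F=\{f-f':f,f'\in\F\}$. With Rademacher signs
$R_1,\dots,R_n$ independent of each other and of the data, let
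\[
\Rad(r;\F)=\E\sup_{f\in\F,\ \|f\|_2\le r}\Big|\frac1n\sum_{i=1}^nR_if(Z_i)\Big|.
\]

\begin{condition}[Learner]\label{cond:class}
The members of $\G$ are functions of $X$ bounded by $c$. The number
$\delta\ge n^{-1/2}$ satisfies $\Rad(r;\partial\G)\le c\,\delta r$ for all
$r\ge\delta$.
\end{condition}

Put $\alpha_\mu=\inf_{g\in\G}\|g-\mu_0\|_2$ and
$\alpha_\pi=\inf_{g\in\G}\|g-\pi_0\|_2$. Let $\alpha_{\min}$ and $\alpha_{\max}$ be
the smaller and the larger of the two.

\subsection{The debiased estimator}\label{sec:est}

The initial fits are computed on $\D_2$:
\[
(\hat\beta,\hat\mu)\in\argmin_{|\beta|\le c,\ g\in\G}\PP_n'(Y-\beta T-g)^2,
\qquad
\hat\pi\in\argmin_{g\in\G}\PP_n'(T-g)^2 .
\]
Given $\lambda>0$, the edited weights are $\hat v=\argmin_{v\in K}\JJ(v)$, where
\begin{equation}\label{eq:program}
\JJ(v)=\lambda\|v-\tilde v\|_n^2+\HH(v),\qquad
\HH(v)=\sup_{f\in\partial\G}\big\{|\ip fv-\ell(f)|-\|f\|_n^2\big\}.
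\end{equation}
The set $K$, the functional $\ell$, the initial weights $\tilde v$ and the estimate
$\hat\theta$ depend on the case.

\medskip
\noindent\underline{\textsc{Case 1}: $\alpha_\mu\le\alpha_\pi$.}
Take $K=\{v\in\R^n:\ip Tv=1\}$, $\ell=0$, and
\[
\tilde v=\frac{T-\hat\pi}{\ip T{T-\hat\pi}\vee(2c)^{-1}},\qquad
\hat\theta=\ip{Y-\hat\mu}{\hat v}.
\]
\noindent\underline{\textsc{Case 2}: $\alpha_\mu>\alpha_\pi$.}
Take $K=\R^n$, $\ell(f)=\PP_n'(Yf)$, and
\[
\tilde v=\hat\mu+\hat\beta\hat\pi,\qquad
\hat\theta=\frac{\ip{Y-\hat v}{T-\hat\pi}}{\|T-\hat\pi\|_n^2\vee(2c)^{-1}}.
\]

The function $\HH$ is finite and convex, so $\hat v$ exists and is unique whenever $K$
is nonempty. If $K$ is empty, set $\hat v=0$.

This is exactly the estimator of \citet{gu}. In Case~1, that paper minimizes over
$\R^n$ and takes the supremum of $|\ip{bT+f}v-b|-\|f\|_n^2$ over $b\in\R$ and
$f\in\partial\G$. This supremum equals $\HH(v)$ on $K$ and is infinite off $K$.

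\subsection{Rationale}\label{sec:why}

Let $\bar v$ be the weights we would use if the nuisance functions were known, and let
$e$ be the estimation error of the easier nuisance. The term that decides the rate is
$\ip e{\hat v-\bar v}$. Since $\JJ(\hat v)\le\JJ(\bar v)$, both $\hat v$ and $\bar v$
nearly satisfy the moment equations $\ip fv=\ell(f)$. Subtracting the two sets of
equations cancels $\ell$, and $K$ plays no further role. This is why the cases can be
merged: in both, $\hat v-\bar v$ is nearly orthogonal to the small elements of
$\partial\G$. The error $e$ lies within about $\alpha_{\min}$ of such an element, so
Cauchy--Schwarz is applied to a vector of length about $\alpha_{\min}$ instead of
$\alpha_{\min}+\delta$.

\subsection{Upper bound and asymptotic normality}\label{sec:thm}

The leading term of the error is $\hat\varphi=\ip\varepsilon u/\sigma^2$.

\begin{theorem}[Oracle-type inequality]\label{thm:main}
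Assume \eqref{eq:model} and Conditions~\ref{cond:model} and~\ref{cond:class}. There is
$C=\poly(c)$ such that for each $\lambda\in(0,1]$ and $t\in[1,n/C]$, with probability
at least $1-e^{-(t\wedge n\delta^2)}$,
\begin{equation}\label{eq:main}
C^{-1}|\hat\theta-\beta_0-\hat\varphi|
\le\alpha_\mu\alpha_\pi+\delta^2+\lambda\alpha_{\max}^2
+\frac{\delta\,\alpha_{\min}}{\sqrt\lambda}
+\sqrt{\frac tn}\Big(\alpha_{\max}+\frac\delta{\sqrt\lambda}\Big).
\end{equation}
\end{theorem}

\begin{remark}[Relation to the original statement]\label{rem:compare}
Theorem~\ref{thm:main} contains Theorem~2.1 of \citet{gu}, where
$(\alpha_\mu,\alpha_\pi,\delta)$ is written
$(\delta_\mu^{\mathrm{appr}},\delta_\pi^{\mathrm{appr}},\delta_n^{\mathrm{stoc}})$.
The assumption there is
\[
\delta\ge\inf\big\{d>\sqrt{\log(n)/n}:\ \Rad(r;\partial\G)\le c\,dr
\text{ for all }r\ge d\big\}.
\]
This gives the complexity bound of Condition~\ref{cond:class} for $r>\delta$, and for
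$r=\delta$ by monotonicity in $r$. It also gives $\delta\ge n^{-1/2}$, because
$n\ge C$ and we may take $C\ge3$. The original statement has failure probability
$2e^{-t}+2e^{-n\delta^2}$ and an additional term $t/n$ on the right of
\eqref{eq:main}. We do not need its conditions $\lambda\ge\delta^2$ and $C\delta\le1$,
nor the logarithm in its lower bound on $\delta$.
\end{remark}

\begin{corollary}
In Theorem~\ref{thm:main}, take $\lambda=\delta^2/(\alpha_{\max}+\delta)^2$. With
probability at least $1-2e^{-(t\wedge n\delta^2)}$,
\[
|\hat\theta-\beta_0|\lesssim\sqrt{t/n}+\alpha_\mu\alpha_\pi+\delta^2 .
\]
If $\alpha_{\max}\to0$, $n\delta^2\to\infty$ and
$\alpha_\mu\alpha_\pi+\delta^2=o(n^{-1/2})$, then
$\hat\theta-\beta_0=\hat\varphi+o_P(n^{-1/2})$.
\end{corollary}

\begin{proof}
We have $\lambda\alpha_{\max}^2\le\delta^2$ and
$\alpha_{\min}\delta\le\alpha_\mu\alpha_\pi+\delta^2$. So the right side of
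\eqref{eq:main} is
$\lesssim\alpha_\mu\alpha_\pi+\delta^2+\sqrt{t/n}\,(\alpha_{\max}+\delta)$, which gives
the second claim. For the first, use $\alpha_{\max}\le2c$,
$\delta\sqrt{t/n}\le\delta^2+t/n$, and Hoeffding's inequality for $\hat\varphi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Replacing $t$ by $t\wedge n\delta^2$ leaves the probability unchanged and does not
increase the right side of \eqref{eq:main}. We therefore assume $1\le t\le n\delta^2$,
and put
\[
\eta=\sqrt{t/n},\qquad A=\alpha_{\max}+\delta/\sqrt\lambda,\qquad
\Gamma=(\alpha_{\min}+\eta)A+\lambda A^2 .
\]
Since $\Gamma$ is at most twice the right side of \eqref{eq:main}, it suffices to prove
$|\hat\theta-\beta_0-\hat\varphi|\lesssim\Gamma$. We will freely use
\[
\eta\le\delta,\qquad \alpha_{\max}+\delta\le A,\qquad \delta^2\le\lambda A^2,\qquad
(\alpha_{\min}+\delta)^2\le2\Gamma .
\]
The constants hidden in $\lesssim$ do not depend on $C$, which is chosen last.

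The first lemma is deterministic. It is the only place where the optimality of $\hat v$
is used.

\begin{lemma}\label{lem:edit}
Let $\bar v\in K$ and $\Delta\ge0$ satisfy $\JJ(\bar v)\le\lambda\Delta^2$. Then
$\|\hat v-\bar v\|_n\le2\Delta$, and
\[
|\ip e{\hat v-\bar v}|\le2\Delta\|e-f\|_n+2\|f\|_n^2+2\lambda\Delta^2
\qquad\text{for all }e\in\R^n,\ f\in\partial\G .
\]
\end{lemma}

\begin{proof}
Taking $f=0$ in \eqref{eq:program} shows $\HH\ge0$. As
$\JJ(\hat v)\le\JJ(\bar v)$, both $v=\hat v$ and $v=\bar v$ satisfy
\[
\|v-\tilde v\|_n\le\Delta,\qquad |\ip fv-\ell(f)|\le\|f\|_n^2+\lambda\Delta^2 .
\]
Hence $\|\hat v-\bar v\|_n\le2\Delta$ and
$|\ip f{\hat v-\bar v}|\le2\|f\|_n^2+2\lambda\Delta^2$. Bound the remaining term
$\ip{e-f}{\hat v-\bar v}$ by Cauchy--Schwarz.
\end{proof}

The next two statements are proved at the end of the section. In them, ``bounded'' and
``Lipschitz'' refer to nonrandom constants of size $\poly(c)$. Put $s=t+3\le4t$.

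\begin{lemma}\label{lem:conc}
Each of the following bounds holds with probability at least $1-e^{-s}$.
\begin{itemize}
\item[(a)] Suppose that, conditionally on some $\sigma$-field, $w\in\R^n$ is fixed and
$\xi_1,\dots,\xi_n$ are independent, centered and bounded. Then
$|\ip\xi w|\lesssim\eta\|w\|_n$.
\item[(b)] If $k$ is a bounded function determined by $\D_2$, then
$\|k\|_n\lesssim\|k\|_2+\eta$.
\item[(c)] Let $\F$ be a fixed class with values in a bounded interval $[-B,B]$ and
$\Rad(r;\F)\lesssim\delta r$ for all $r\ge\delta$. Let $\psi_f(z)=\psi(z,f(z))$ for a
fixed $\psi$ such that $\psi(z,\cdot)$ is Lipschitz on $[-B,B]$ and $\psi(z,0)=0$. Then
\[
\sup_{f\in\F}\Big\{|(\PP_n-\PP)\psi_f|-\tfrac14\|f\|_2^2\Big\}\lesssim\delta^2 .
\]
The same statement holds for $\PP_n'$.
\end{itemize}
\end{lemma}

In either case we invoke Lemma~\ref{lem:conc} at most eleven times, and we work on the
intersection of the resulting events. It has probability at least
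$1-11e^{-s}\ge1-e^{-t}$. Write $e_\mu=\mu_0-\hat\mu$ and $e_\pi=\pi_0-\hat\pi$. Fix
$g_\mu,g_\pi\in\G$ with $\|\mu_0-g_\mu\|_2\le\alpha_\mu+\eta$ and
$\|\pi_0-g_\pi\|_2\le\alpha_\pi+\eta$.

\begin{proposition}\label{prop:ls}
On the intersection of two events from Lemma~\ref{lem:conc}(c),
\[
|\hat\beta-\beta_0|+\|e_\mu\|_2\lesssim\alpha_\mu+\delta,\qquad
\|e_\pi\|_2\lesssim\alpha_\pi+\delta .
\]
\end{proposition}

Let $h$ name the easier nuisance: $h=\mu$ in Case~1 and $h=\pi$ in Case~2. Three uses
of Lemma~\ref{lem:conc}(b) give
\begin{equation}\label{eq:norms}
\|e_\mu\|_n\lesssim\alpha_\mu+\delta,\qquad
\|e_\pi\|_n\lesssim\alpha_\pi+\delta,\qquad
\|h_0-g_h\|_n\lesssim\alpha_{\min}+\eta .
\end{equation}
Apply Lemma~\ref{lem:edit} with $e=e_h$, $f=g_h-\hat h$ and $\Delta=\poly(c)A$. By
\eqref{eq:norms}, $\|e-f\|_n\lesssim\alpha_{\min}+\eta$ and
$\|f\|_n\lesssim\alpha_{\min}+\delta$. So, for any $\bar v\in K$,
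\begin{equation}\label{eq:key}
\|\tilde v-\bar v\|_n\lesssim A\ \text{ and }\ \HH(\bar v)\lesssim\delta^2
\quad\Longrightarrow\quad
\|\hat v-\bar v\|_n\lesssim A\ \text{ and }\ |\ip{e_h}{\hat v-\bar v}|\lesssim\Gamma .
\end{equation}

In the two subsections below we define a number $D$ and vectors $p,q$ on the whole
sample space. The vector $p$ is determined by $\D_2$ and $\{X_i\}_{i\le n}$, and $q$ by
$\D_2$ and $\{(X_i,T_i)\}_{i\le n}$. We use \eqref{eq:key} to show that, on our event,
\begin{equation}\label{eq:goal}
\begin{gathered}
D(\hat\theta-\beta_0)=\ip{\varepsilon+p}{u+q},\qquad D\ge(2c)^{-1},\\
|D-\sigma^2|+\|p\|_n+\|q\|_n\lesssim A,\qquad |\ip pq|\lesssim\Gamma .
\end{gathered}
\end{equation}
This proves the theorem. Indeed, expanding the inner product gives
\[
D(\hat\theta-\beta_0-\hat\varphi)
=\Big(1-\frac D{\sigma^2}\Big)\ip\varepsilon u+\ip\varepsilon q+\ip up+\ip pq .
\]
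Apply Lemma~\ref{lem:conc}(a) to $\ip\varepsilon u$ and $\ip\varepsilon q$ given $\D_2$
and $\{(X_i,T_i)\}_{i\le n}$, and to $\ip up$ given $\D_2$ and $\{X_i\}_{i\le n}$. Each
of the first three terms is then $\lesssim\eta A\le\Gamma$. The fourth is
$\lesssim\Gamma$, and $1/D\le2c$.

\subsection{Proof of {\normalfont\textsc{Case 1}}}

Set $D=\ip Tu$, $p=e_\mu$ and $q=D\hat v-u$. The program \eqref{eq:program} does not
use $Y_1,\dots,Y_n$, so $p$ and $q$ depend on the data as required.

Since $\E[Tu]=\sigma^2$, Lemma~\ref{lem:conc}(a) with $w=(1,\dots,1)$ gives
$|D-\sigma^2|\lesssim\eta$. As $\eta^2\le1/C$, we have $D\ge(2c)^{-1}$ for large $C$.
Thus $\bar v=u/D$ lies in $K$. In particular $K$ is nonempty and $\ip T{\hat v}=1$, so
\[
D(\hat\theta-\beta_0)=\ip{Y-\beta_0T-\hat\mu}{D\hat v}=\ip{\varepsilon+p}{u+q}.
\]

We check the two hypotheses of \eqref{eq:key}. The denominator of $\tilde v$ is
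$\tilde D=(D+\ip T{e_\pi})\vee(2c)^{-1}$, and $|\tilde D-D|\le|\ip T{e_\pi}|$ because
$D\ge(2c)^{-1}$. Therefore
\[
\|\tilde v-\bar v\|_n
=\Big\|\frac{e_\pi}{\tilde D}+\frac{D-\tilde D}{D\tilde D}\,u\Big\|_n
\lesssim\|e_\pi\|_n\lesssim A .
\]
Next, $\partial\G=-\partial\G$ and $\PP(2cuf-f^2)=-\|f\|_2^2$, so
Lemma~\ref{lem:conc}(c) gives
\[
\HH(\bar v)\le\sup_{f\in\partial\G}\PP_n(2cuf-f^2)\lesssim\delta^2 .
\]
Since $q=D(\hat v-\bar v)$ and $D\le2c^2$, \eqref{eq:key} and \eqref{eq:norms} give
\eqref{eq:goal}. \qed

\subsection{Proof of {\normalfont\textsc{Case 2}}}

Let $m_0=\mu_0+\beta_0\pi_0$, so that $m_0(X)=\E[Y\mid X]$. Set $\bar v=m_0$,
$D=\|T-\hat\pi\|_n^2$, $p=\bar v-\hat v-\beta_0e_\pi$ and $q=e_\pi$. The program
\eqref{eq:program} uses only the covariates of $\D_1$, so $p$ and $q$ depend on the data
as required.

We have $D=\ip{u+2e_\pi}u+\|e_\pi\|_n^2$. Given $\D_2$, the first term is an average of
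independent bounded variables with mean $\sigma^2$. By Lemma~\ref{lem:conc}(a), it is
within $\poly(c)\eta$ of $\sigma^2$. The second term is nonnegative and at most
$2c\|e_\pi\|_n$. Hence $|D-\sigma^2|\lesssim A$, and $D\ge(2c)^{-1}$ for large $C$. The
truncation in $\hat\theta$ is thus inactive, and
\[
D(\hat\theta-\beta_0)=\ip{Y-\hat v-\beta_0(T-\hat\pi)}{T-\hat\pi}
=\ip{\varepsilon+p}{u+q}.
\]

We again check the hypotheses of \eqref{eq:key}. By Proposition~\ref{prop:ls} and
\eqref{eq:norms},
\[
\|\tilde v-\bar v\|_n=\|(\hat\beta-\beta_0)\hat\pi-\beta_0e_\pi-e_\mu\|_n\lesssim A .
\]
Next, $\partial\G=-\partial\G$ and $\PP(Yf)-\PP(m_0f+f^2)=-\|f\|_2^2$. One use of
Lemma~\ref{lem:conc}(c) on each split gives
\[
\HH(\bar v)=\sup_{f\in\partial\G}\big\{\PP_n'(Yf)-\PP_n(m_0f+f^2)\big\}
\lesssim\delta^2 .
\]
Now \eqref{eq:key} and \eqref{eq:norms} give $\|p\|_n+\|q\|_n\lesssim A$. Since
$\alpha_\pi=\alpha_{\min}$, they also give
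$|\ip pq|\le|\ip{e_\pi}{\hat v-\bar v}|+c\|e_\pi\|_n^2\lesssim\Gamma$. This is
\eqref{eq:goal}. \qed

\medskip
It remains to prove the two statements that we deferred.

\begin{proof}[Proof of Lemma \ref{lem:conc}]
(a) Suppose $|\xi_i|\le B$. The inequality of \citet{hoeffding}, applied conditionally,
shows that $|\ip\xi w|>2B\|w\|_n\sqrt{s/n}$ has probability at most
$2e^{-2s}\le e^{-s}$.

(b) Suppose $|k|\le B$. Since $e^x\le1+2x$ on $[0,1]$, we have
$\E[\exp(n\|k\|_n^2/B^2)\mid\D_2]\le\exp(2n\|k\|_2^2/B^2)$. By Markov's inequality,
$\|k\|_n^2\le2\|k\|_2^2+B^2s/n$ with probability at least $1-e^{-s}$.

(c) Choose $L=\poly(c)\ge1$ that bounds $B$, the Lipschitz constant, and
$\Rad(r;\F)/(\delta r)$ for $r\ge\delta$. We quote two facts. First, symmetrization
\citep[Lemma~2.3.1]{vw} and contraction \citep[Theorem~4.12]{lt} give
\[
\E\sup_{f\in\F,\ \|f\|_2\le r}|(\PP_n-\PP)\psi_f|\le4L\,\Rad(r;\F).
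\]
Second, let $V=\sup_k|(\PP_n-\PP)k|$ over a class of functions with
$\mathrm{Var}(k)\le\tau^2$ and $|k-\PP k|\le b$. By \citet{bousquet}, with probability
at least $1-e^{-s}$,
\[
V\le\E V+\sqrt{\frac{2s(\tau^2+2b\,\E V)}n}+\frac{bs}{3n}
\le2\,\E V+\tau\sqrt{\frac{2s}n}+\frac{4bs}{3n}.
\]

Let $\rho=320L^2\delta$ and take the functions $k=\psi_f/(\|f\|_2^2+\rho^2)$, $f\in\F$.
Since $|\psi_f|\le L|f|$, we may use $\tau=L/(2\rho)$ and $b=2L^2/\rho^2$. If $j\ge0$ is
the least integer with $\|f\|_2\le2^j\rho$, then $\|f\|_2^2+\rho^2\ge4^{j-1}\rho^2$.
Hence
\[
\E V\le\sum_{j\ge0}\frac{4L\,\Rad(2^j\rho;\F)}{4^{j-1}\rho^2}
\le\frac{32L^2\delta}\rho .
\]
As $s/n\le4\delta^2$ and $\delta\le\rho$, we get
$V\le(64+\sqrt2+32/3)L^2\delta/\rho\le1/4$. That is,
$|(\PP_n-\PP)\psi_f|\le(\|f\|_2^2+\rho^2)/4$ for all $f\in\F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ls}]
For $b\in\R$ and a square-integrable function $k$ of $X$, we have
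$\E[u(bT+k)]=b\sigma^2$. So $|b|\le\sqrt c\,\|bT+k\|_2$, and since $|T|\le2c$,
\begin{equation}\label{eq:ident}
|b|+\|k\|_2\le4c^2\|bT+k\|_2 .
\end{equation}
For the joint class $\G^+=\{\beta T+g:|\beta|\le c,\ g\in\G\}$ and $r\ge\delta$, this
gives
\[
\Rad(r;\partial\G^+)\le4c^2r\cdot\frac{2c}{\sqrt n}+\Rad(4c^2r;\partial\G)
\lesssim\delta r .
\]

Now let $(W,\M,\gamma_0,\bar\gamma)$ be either $(T,\G,\pi_0,g_\pi)$ or
$(Y,\G^+,\beta_0T+\mu_0,\beta_0T+g_\mu)$. Let $\hat\gamma$ be the least squares fit of
$W$ over $\M$, and put $f=\hat\gamma-\bar\gamma\in\partial\M$. Apply
Lemma~\ref{lem:conc}(c) to $\partial\M$ with $\psi(Z,y)=2(W-\bar\gamma)y-y^2$. The
optimality of $\hat\gamma$ and the identity $\PP[(W-\gamma_0)f]=0$ give
\[
0\le\PP_n'\big[(W-\bar\gamma)^2-(W-\hat\gamma)^2\big]=\PP_n'\psi_f
\le2\|\gamma_0-\bar\gamma\|_2\|f\|_2-\tfrac34\|f\|_2^2+\poly(c)\,\delta^2 .
\]
Thus $\|f\|_2$, and hence $\|\hat\gamma-\gamma_0\|_2$, is
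$\lesssim\|\gamma_0-\bar\gamma\|_2+\delta$. The first choice gives the bound on
$e_\pi$. The second, combined with \eqref{eq:ident}, gives the bounds on
$\hat\beta-\beta_0$ and $e_\mu$.
\end{proof}

\end{document}
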